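# Quantum scattering probabilities of 2D open billiards: the classical limit at every energy and the law of the matrix entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in what sense the quantum Scattering Probability (SP) matrix $|S_{nm}|^2$ of a two-dimensional hard-wall waveguide approaches its classical counterpart. After averaging over $w$ neighbouring outgoing modes, the two matrices agree in total variation whenever $w\to\infty$, however slowly. This holds for regular, mixed and chaotic motion, with no energy average, and with resonant energies included. For the rippled cavity no fixed $w$ suffices. For a generic wall we also find the limiting distribution of the unaveraged entries. It is that of a planar random walk whose steps are set by the classical rays, and it yields the exact limiting distance between the two matrices.

## 1. Introduction

Billiards attached to leads are standard models of ballistic conductors and microwave guides, and their phase space is typically mixed. Méndez-Bermúdez, Luna-Acosta, Šeba and Pichugin [1,2] built a classical SP matrix for such a system by counting rays. They found numerically that it closely resembles the quantum one. They also saw waves tunnel into the stability islands at the sharp conductance resonances studied in [3]. Their comparison is visual. It leaves open whether the matrices converge, on what scale, and whether convergence survives the resonances.

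The usual explanation writes $S_{nm}$ as a sum over rays and treats the phases as random [4,5]. Neither step comes with error control. Random matrix theory gives distributions of entries [6], but for an ensemble and not for a given cavity. The closest rigorous result we know is due to Christiansen and Uribe [7]. On manifolds without boundary and with cylindrical ends, they prove that $S$ quantizes the classical scattering map, assuming a polynomial resolvent bound. Such a bound cannot be expected at all energies when islands are present, and [7] does not treat individual entries. For Euclidean scattering with trapping, Ingremeau [8] proved equidistribution of the phase shifts.

Here we prove, without any resolvent assumption: 1) convergence of the SP matrices at the finest possible resolution; 2) a limit law for single entries; and 3) an exact formula for the discrepancy that remains without averaging.

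Sections 2 and 3 define the matrices and state the results. Section 4 analyzes the classical rays, and Section 5 shows that resonances occupy few channels. Section 6 proves the correspondence, Section 7 treats the quantum features that persist, and Section 8 concludes.

## 2. Quantum and Classical SP matrices

The waveguide is $\Omega=\{0<y<f(x)\}$, with hard walls. The profile $f$ is positive and $C^1$, and equals $1$ outside $[0,L]$. It is analytic on each of finitely many closed intervals covering $[0,L]$. The cross sections at $x=0$ and $x=L$ are the *mouths* of the two leads. We label the leads by $\alpha$ or $\beta$, and $z\ge0$ is the distance from the mouth.

**Quantum SP matrix**

Write the wave number as $k=\pi\kappa$, with $\kappa$ not an integer. There are $M=\lfloor\kappa\rfloor$ open modes per lead. Put $k_n=\pi|\kappa^2-n^2|^{1/2}$. A scattering state is a bounded Dirichlet solution of $(\Delta+k^2)\psi=0$. In each lead it has the form

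$$\psi=\sqrt2\sum_{n\le M}\sqrt{k/k_n}\,\big(a_ne^{-ik_nz}+b_ne^{ik_nz}\big)\sin n\pi y+\sqrt2\sum_{n>M}c_ne^{-k_nz}\sin n\pi y .$$

As is well known, every incoming vector $a\in\mathbb C^{2M}$ occurs, and it determines the outgoing vector $b=Sa$, with $S$ unitary. The quantum SP matrix is $P^{\rm q}_{\beta n,\alpha m}=|S_{\beta n,\alpha m}|^2$.

**Classical SP matrix**

Reflect $\Omega$ in its flat wall to obtain the doubled channel $|y|<f(x)$, and identify each ray with its mirror image. At a mouth we choose the image that moves upwards. A ray then enters at a height $\eta\in(-1,1)$ with vertical velocity $u=\sin\theta\in(0,1)$. It leaves with corresponding coordinates $(\eta',v)$. "Fraction of rays" refers to the measure $d\eta/2$.

Following [1,2], launch rays from lead $\alpha$ with $\eta$ uniform and $\kappa u$ uniform in $(m-1,m]$. Then $P^{\rm cl}_{\beta n,\alpha m}$ is the probability of leaving through $\beta$ with $\kappa v\in(n-1,n]$.

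Call a ray *regular* if it leaves with $v\ne0$ and touches the wall only in finitely many transversal reflections, all at points where the wall is analytic. Regular rays form an open set, which has full measure by Poincaré recurrence. On this set the map $(\eta,u)\mapsto(\eta',v)$ is analytic and area preserving, and the exit data determine the ray.

A regular ray is *spreading* if $\partial_\eta v\neq0$. It is *collimated* if $\partial_\eta v$ vanishes identically near it, so that locally $v=g(u)$. By analyticity, almost every ray is of one of these two kinds. The *direct* rays, which miss the walls of the doubled channel, are collimated with $v=u$. We denote their fraction by $\tau(u)$; it is the same for both leads.

Let $\Gamma$ be the countable set of spreading rays with given $(\alpha,u,\beta,v)$, and put

$$\rho_\gamma=\frac1{2|\partial_\eta v|}\quad(\gamma\in\Gamma),\qquad \rho=\sum_{\gamma\in\Gamma}\rho_\gamma .$$

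Thus $\rho$ is the classical probability density of $v$ carried by the spreading rays, and $\sum_\beta\int\rho\,dv\le1$.

**Distance between the matrices**

Extend each column by zero to $n\in\mathbb Z$. In each lead, let $\langle H\rangle_w(n)=w^{-1}\sum_{r=0}^{w-1}H_{n+r}$. Define

$$D_w(\kappa)=\frac1{2M}\sum_{\alpha,m}\big\|\langle P^{\rm q}_{\cdot,\alpha m}-P^{\rm cl}_{\cdot,\alpha m}\rangle_w\big\|_1\in[0,2].$$

The absolute value is taken for each incoming mode separately. In particular, $D_1$ compares the matrices entry by entry.

## 3. The System and the Results

Our main example is the rippled cavity

$$f(x)=1+A\,[1-\cos(2\pi x/\ell)],\qquad 0\le x\le L,$$

where $A>0$ and $L$ is a multiple of $\ell$. The mixed system of [1] has $A=0.305$ and $L=\ell=5.55$. Throughout, $\kappa\to\infty$ through arbitrary non-integer values.

**Theorem 1.**

(a) *For every profile, $D_w(\kappa)\to0$ whenever $\kappa\to\infty$ and $w\to\infty$, at any relative rate.*

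(b) *For every rippled cavity there is $c>0$ such that $\liminf_{\kappa\to\infty}D_w(\kappa)\ge c/w$ for each fixed $w$.*

So for the rippled cavity, the condition $w\to\infty$ is necessary and sufficient for the correspondence. Averaging preserves column sums in each lead. Hence (a) also shows that the dimensionless conductance divided by $M$ converges to the classical transmission probability. All resonant peaks and dips therefore have size $o(M)$.

For the second result, perturb a profile on $[0,L]$ to

$$f_p=f+x^2(L-x)^2p(x).$$

Here $p$ belongs to the separable Banach space of real series $\sum p_jx^j$ with $\sum|p_j|(2L)^j<\infty$, and we require $f_p>0$. A property is *generic* if it holds for a residual set of such $p$. It then holds for walls arbitrarily close to any given one.

Let $\vartheta_\gamma$ be independent uniform angles, and set

$$Z=\sum_{\gamma\in\Gamma}\sqrt{\rho_\gamma}\,e^{i\vartheta_\gamma}.$$

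For almost every $(u,v)$ the series converges in mean square. It is the random walk of Pearson and Kluyver [9].

**Theorem 2.** *For a generic wall the following hold.*

(a) *Fix $\alpha,\beta$ and choose $(m,n)$ uniformly from $\{1,\dots,M\}^2$. Then $(m/\kappa,\,n/\kappa,\,\sqrt\kappa\,S_{\beta n,\alpha m})$ converges in distribution to $(u,v,Z)$, with $(u,v)$ uniform in $(0,1)^2$.*

(b) *The unaveraged distance has the limit*

$$\lim_{\kappa\to\infty}D_1(\kappa)=\int_0^12\tau(1-\tau)\,du+\frac12\sum_{\alpha,\beta}\int_0^1\!\!\int_0^1\mathbb E\,\big||Z|^2-\rho\big|\,du\,dv .$$

The limiting intensity $|Z|^2$ has mean $\rho$ and variance $\rho^2-\sum\rho_\gamma^2$. Wherever $\rho>0$, this is less than the variance $\rho^2$ of Rayleigh speckle. The law of the entries thus retains the weights of the individual rays.

## 4. Dynamical analysis of the classical SP matrix

Let $\tau_\alpha^*(u)$ be the fraction of rays from lead $\alpha$ that are transmitted and collimated with $g(u)\equiv u$. It includes the direct rays.

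**Lemma 1.** *In a rippled cavity, $0<\tau_\alpha^*(u)<1$ whenever $0<L\tan\theta<2$.*

*Proof.* By symmetry we may take the left lead. Since $f\ge1$, every ray with $-1<\eta<1-L\tan\theta$ is direct. Hence $\tau^*_\alpha>0$.

Now take $x_1$ slightly less than $L$, and follow the line of slope $\tan\theta$ backwards from $(x_1,f(x_1))$. On $[L-\ell/2,x_1)$ it lies below the wall, because $f$ decreases there. On $[0,L-\ell/2]$ its height lies in $(-1,1)$, provided $x_1$ is close enough to $L$. So this line is an entering ray. It reflects once, at a point of nonzero curvature, and then leaves to the right. This ray and its neighbours are spreading, so $\tau^*_\alpha<1$. ∎

The next lemma supplies the independence of the phases in Theorem 2. Its perturbation argument is in the spirit of Petkov and Stoyanov [10].

**Lemma 2.** *A generic wall has the following two properties.*

(I) *For almost every $(u,v)$ and all $\alpha,\beta$, no nontrivial finite integer combination of the exit heights $\eta'_\gamma$, $\gamma\in\Gamma$, lies in $2\mathbb Z$.*

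(II) *Every collimated ray is direct.*

*Proof.* Polynomial variations of $p$ let us prescribe $\delta f,\delta f',\delta f''$ at any finite set of points of $(0,L)$.

(I) Fix $\alpha,\beta$ and a point $(u,v)$ with $u\ne v$. By the implicit function theorem, a spreading ray with these data continues to a smooth branch in $p$. By separability, countably many branches cover all such rays. Take finitely many distinct branches and nonzero integers $c_j$. We show that $\sum c_j\eta_j'$ is not constant on any open set of $p$.

Suppose it is. Restrict to a neighbourhood of a $p$ at which the number $N$ of distinct reflection abscissas is maximal. The pattern of coincidences among the reflections is then constant. Let $X_l=(x_l,f_p(x_l))$, $1\le l\le N$, be the distinct reflection points on the upper wall of $\Omega$.

The law of reflection expresses each slope $f_p'(x_l)$ as a smooth function of $X_1,\dots,X_N$. A variation that fixes all the $X_l$ to first order therefore satisfies the $2N$ independent conditions $\delta f(x_l)=\delta f'(x_l)=0$. Hence $p\mapsto(X_1,\dots,X_N)$ has rank $2N$, and its image contains an open subset of $\mathbb R^{2N}$.

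We claim that no point is visited twice. Suppose $X_1$ is. Let $\phi_1,\phi_2$ be the polar angles of the two segments issuing from $X_1$ at one visit, and $\phi_3,\phi_4$ those at the other. The two pairs have the same bisector, so

$$\phi_1+\phi_2\equiv\phi_3+\phi_4\pmod{2\pi}$$

on an open subset of $\mathbb R^{2N}$.

Let a bar denote the mirror image in the flat wall. No segment joins $X_1$ to $\bar X_1$, since such a ray retraces itself and has $u=v$. So each angle is $\arg(X_l-X_1)$ or $\arg(\bar X_l-X_1)$ with $l\neq1$, or else a constant entry or exit direction.

The nonconstant functions in this list are linearly independent modulo constants. Indeed, their gradients in $X_l$ are rational functions with different singular points. They must therefore cancel in pairs.

If one constant remains on each side, the two are equal. If two remain, each side is a fixed angle plus $\pm\arcsin u\pm\arcsin v$. These four values are distinct modulo $2\pi$, because $u\ne v$. In all cases $\{\phi_1,\phi_2\}=\{\phi_3,\phi_4\}$.

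The two visits thus follow the same path. They cannot do so in the same sense, because the rays are distinct and not periodic. They cannot do so in opposite senses, because that would give $u=v$. This proves the claim.

Now take $\delta f=\delta f'=0$ at all the $x_l$, except that $\delta f'=1$ at the first reflection of the first ray. The other rays are unchanged to first order. If $\delta\eta_1'$ were zero, the first ray would be unchanged from its exit back to its first reflection. There the tilted wall would change $u$, which is fixed. Hence $\delta\sum c_j\eta_j'\ne0$, a contradiction.

Each relation $\sum c_j\eta'_j=2r$ therefore holds only on a nowhere dense set of $p$. For generic $p$, no relation holds at any point of a fixed countable dense set of $(u,v)$ with $u\neq v$. A relation holding on a set of $(u,v)$ of positive measure would, by analyticity, hold on an open set. This proves (I).

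(II) Fix $(\eta,u)$ and a regular ray with at least one reflection. Add $t\,\delta f$, where $\delta f=\delta f'=0$ and $\delta f''=1$ at its reflection points. For small $t$ the ray is unchanged. The product of its linearized flight and reflection matrices shows that $\partial_\eta v$ is a polynomial in $t$.

The leading coefficient of this polynomial is a product of nonzero factors, one for each reflection and one for each flight between reflections. So $\partial_\eta v=0$ only on a nowhere dense set of $p$. Applying this to a countable dense set of $(\eta,u)$ excludes, for generic $p$, any open family of reflected rays with $\partial_\eta v=0$. ∎

## 5. Ray waves and resonant channels

We use two results from the literature.

**Geometrical optics** [11,12]. Take a ray of finite length from a straight segment $\Sigma$ to a straight segment $\Sigma'$, meeting both transversally. Suppose that in between it touches the walls only in transversal reflections at smooth points. Let $s,s'$ be arc length and $\xi,\xi'$ tangential velocity on the two segments.

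Let $\chi$ be smooth and supported close to the starting point. Consider the pencil of parallel rays leaving $\operatorname{supp}\chi$ with a given $\xi$ close to the initial one. Then there is a function $W$ supported near the pencil, made of one Maslov (Lagrangian) wave for each flight. It has the following properties, uniformly in $\xi$.

- **(G1)** $\|W\|_{L^2}=O(1)$ and $\|(\Delta+k^2)W\|_{L^2}=O(k^{-\infty})$. The two waves meeting at a reflection cancel on the wall.
- **(G2)** The first wave equals $\chi(s)e^{ik\xi s}$ on $\Sigma$. On $\Sigma'$ the last wave is a Lagrangian distribution on the curve $s\mapsto(s',\xi')$. Its phase is $k(\xi s+\Lambda)$ plus a constant, where $\Lambda$ is the path length. Its squared amplitude is the image of the density $(1-\xi^2)^{1/2}(1-\xi'^2)^{-1/2}|\chi|^2ds$.
- **(G3)** On these segments, the normal derivative of each of the two waves in its direction of motion is $i(k^2+\partial_s^2)^{1/2}$ applied to its trace, up to $O(k^{-\infty})$.

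Caustics are allowed. Lagrangian distributions on disjoint curves are asymptotically orthogonal.

**Non-periodicity** (Hu, Huang and Zou [13, Theorem 1.1]). In every smooth bounded planar open set, the periodic points of the billiard map have invariant measure zero.

This also applies to the closed billiard $\Omega_0=\Omega\cap\{-3<x<L+3\}$. To see this, smooth its boundary within distance $1/j$ of its finitely many singular points. Every regular periodic orbit of $\Omega_0$ is a periodic orbit of the $j$-th smoothed domain for all large $j$. So these orbits lie in a countable union of null sets.

The error in (G1) is small, but a resonant state may be large enough to compensate for it. The following lemma bounds the number of such states. Its proof combines Rellich's identity, used as in [14], with the non-periodicity idea of Duistermaat and Guillemin [15].

**Lemma 3.** *There are orthogonal projections $\Pi$ on $\mathbb C^{2M}$, of rank $o(\kappa)$, with the following property. Every $b$ with $\Pi b=0$ is the outgoing vector of a scattering state satisfying $\|\psi\|_{L^2(\Omega_0)}\le\kappa^{10}|b|$.*

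*Proof.* Choose scattering states $\psi_b$ depending linearly on $b$. Let $\Pi$ project onto the span $E$ of the singular vectors of $b\mapsto\psi_b|_{\Omega_0}$ whose singular values exceed $\kappa^{10}$. We must show that $\dim E=o(\kappa)$.

*Step 1: quasimodes.* Let $E'\subset E$ be the subspace on which $a_M=b_M=c_{M+1}=0$ in both leads. Its codimension is at most 6, and all remaining modes have $k_n\ge\pi\sqrt\kappa$.

For $b\in E'$, consider $\psi_b$ on $1\le z\le3$. Its propagating part has $H^1$ norm $O(\kappa^{5/4})|b|$. Its evanescent part has $H^1$ norm $O(\kappa^{-\infty})\|\psi_b\|_{L^2(\Omega_0)}$. Multiply $\psi_b$ by a fixed smooth function of $x$ that equals 1 on $[-1,L+1]$ and vanishes outside $[-2,L+2]$. For large $\kappa$ the product $\Psi\in H^2\cap H_0^1$ satisfies

$$\|(\Delta+k^2)\Psi\|\le\kappa^{-8}\|\Psi\|,\qquad \|\Psi\|\ge\tfrac12\|\psi_b\|_{L^2(\Omega_0)}.\tag{1}$$

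*Step 2: observation from the flat wall.* Put $q(x)=k^{-1}\partial_y\Psi(x,0)$, and let $\nu$ be the outer normal. Pair $(\Delta+k^2)\Psi$ with $\partial_y\Psi$ and with $(x\partial_x+y\partial_y)\Psi$. Integration by parts and (1) give

$$\int_{\rm top}\nu_y|\partial_\nu\Psi|^2=k^2\|q\|^2+o(1)\|\Psi\|^2,$$

$$\int_{\rm top}(x\nu_x+y\nu_y)|\partial_\nu\Psi|^2=(2k^2+o(1))\|\Psi\|^2 .$$

Since $\nu_y$ is bounded below on the top wall, it follows that

$$\|\Psi\|\le C\|q\|.\tag{2}$$

The functions $q$ therefore form a subspace of $L^2(\mathbb R)$ of dimension $\dim E'$. Let $\Pi'$ be the orthogonal projection onto it.

These functions have little weight at frequencies $|\sigma|\ge k$. To see this, Fourier transform $(\Delta+k^2)\Psi$ in $x$ within the strip $0<y<\min f$. Integrate the result against $\omega(y)e^{-y\sqrt{\sigma^2-k^2}}$, where $\omega$ is a cutoff supported in $y<\min f$ and equal to 1 near $y=0$. Two integrations by parts, with (1) and (2), give

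$$\|\hat q\|_{L^2(|\sigma|\ge k)}\le Ck^{-1}\|q\|.\tag{3}$$

*Step 3: the dimension as an integral.* Take $\chi\in C_c^\infty(-1,1)$ of unit $L^2$ norm and $0<\delta<1$. Set

$$\varphi_{s,\xi}(x)=\delta^{-1/2}\chi\big((x-s)/\delta\big)\,e^{ik\xi x}.$$

By Plancherel's formula,

$$\dim E'=\frac{k}{2\pi}\int_{-3}^{L+3}\!\!\int_{\mathbb R}\|\Pi'\varphi_{s,\xi}\|^2\,d\xi\,ds.\tag{4}$$

By (3), each unit vector of an orthonormal basis of the range of $\Pi'$ contributes $o(1)$, uniformly, to the region $|\xi|>1+\delta$. There are at most $2M$ such vectors, so this region contributes $o(\kappa)$. The region $1\le|\xi|\le1+\delta$ contributes $O(\delta\kappa)$, because the integrand is at most 1.

*Step 4: recurrence.* For almost every $(s,\xi)$ with $|\xi|<1$, the ray launched into $\Omega_0$ from the flat wall is regular for all time, recurrent and not periodic. Given $N$, choose $N$ returns to the flat wall so close to $(s,\xi)$ that $1-\xi_j^2\ge(1-\xi^2)/2$. They are distinct points of phase space.

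For small $\delta$, propagate $\varphi=\varphi_{s,\xi}$ by geometrical optics up to the $j$-th chosen return. The resulting $W$ vanishes on $\partial\Omega_0$ except on the flat wall. There it equals $\varphi-\varphi_j$, where $-\varphi_j$ is the trace of the last wave. By (G2), the $\varphi_j$ are asymptotically orthogonal, and $\|\varphi_j\|^2\le2$ for large $\kappa$.

Green's formula for $W$ and $\Psi$, together with (1) and (2), gives $|\langle\varphi-\varphi_j,q\rangle|=o(1)\|q\|$, uniformly in $q$. Hence $\Pi'\varphi=\Pi'\varphi_j+o(1)$. Averaging over $j$, we obtain

$$\limsup_\kappa\|\Pi'\varphi\|^2\le\limsup_\kappa\Big\|\frac1N\sum_j\varphi_j\Big\|^2\le\frac2N .$$

Thus $\lim_{\delta\to0}\limsup_\kappa\|\Pi'\varphi_{s,\xi}\|=0$ for almost every $(s,\xi)$ with $|\xi|<1$. The integrand in (4) is bounded. Letting $\kappa\to\infty$ along any sequence, and then $\delta\to0$, gives $\dim E'=o(\kappa)$. ∎

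*Remark.* The recent preprint [13] enters only in Step 4. By (1), $E'\ne0$ forces $k^2$ to lie within $\kappa^{-8}$ of a Dirichlet eigenvalue $\lambda_j$ of $\Omega_0$. Since $\lambda_j\ge cj$, such $\kappa$ form a set of finite Lebesgue measure. Outside that set, both theorems hold independently of [13].

## 6. Quantum-classical correspondence

We work with one column at a time. Fix $\alpha$, put $m=\lceil\kappa u\rceil$, and let $e_m$ be the incoming basis vector. By unitarity and Lemma 3,

$$\sum_m|\Pi Se_m|^2\le\operatorname{rank}\Pi=o(\kappa).$$

So every sequence $\kappa\to\infty$ has a subsequence along which $|\Pi Se_m|\to0$ for almost every $u$. It suffices to prove both theorems along such subsequences.

Fix such a $u$. Discarding a null set, we may assume two more things. First, almost every $\eta$ is spreading or collimated. Second, if two local functions $g$ agree at $u$, or one agrees there with the identity, then they agree near $u$. The second holds because countably many analytic functions $g$ describe all collimated rays.

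**Pencils**

Given $0<\varepsilon<1$, choose finitely many smooth cutoffs $0\le\chi_j(\eta)\le1$ with disjoint supports. Each is supported in a small interval of spreading rays or of collimated rays. We arrange that $\chi=\sum\chi_j$ equals 1 except on a fraction at most $\varepsilon^2$ of the rays. Write

$$\hat B(t)=\frac12\int_{-1}^1B(\eta)e^{-i\pi t\eta}\,d\eta .$$

In the doubled cavity, propagate $\chi_j(\eta)e^{i\pi m\eta}$ by geometrical optics and take the odd part in $y$. The Cauchy data on the mouths have tangential frequencies bounded away from $\pm k$. So for some $\delta>0$, their components along the modes $n>(1-\delta)\kappa$ are $O(\kappa^{-\infty})$ in every Sobolev norm. The other components define incoming and outgoing vectors.

By (G2) and (G3), after normalization and up to $o(1)$ in $\ell^2$, the incoming vector is $\hat\chi_j(n-m)$. The outgoing vector $b^j$ lies in the exit lead of the pencil and has one of two forms.

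For a spreading pencil, the curve in (G2) projects diffeomorphically onto the $v$ axis. Its Fourier transform therefore has WKB form:

$$b^j_n=\kappa^{-1/2}F_j(n/\kappa)\,e^{i\pi\kappa\Phi_j(n/\kappa,\,m/\kappa)},\qquad |F_j(v)|^2=\chi_j^2\rho_\gamma .\tag{5}$$

Here $F_j$ is smooth and compactly supported, and $\gamma$ is the ray of the pencil that leaves with $v$. The phase is $\Phi_j=\Lambda+u\eta-v\eta'$. Since $d\Lambda=v\,d\eta'-u\,d\eta$, we have $\partial_v\Phi_j=-\eta_j'$.

For a collimated pencil, the curve is the horizontal segment $v=g_j(m/\kappa)$. Hence

$$b^j_n=e^{i\omega_j}\,\hat B_j\big(n-\kappa g_j(m/\kappa)\big),\qquad |B_j(\eta')|^2\,|d\eta'|=\chi_j^2\,|d\eta| .\tag{6}$$

Here $B_j$ is smooth and compactly supported, and the real number $\omega_j$ does not depend on $n$.

**Lemma 4.** $\ \limsup_\kappa\big|Se_m-\sum_jb^j\big|\le3\varepsilon$.

*Proof.* Let $W$ be the sum of the ray waves, with incoming and outgoing vectors $a^W,b^W$. Then $|a^W-e_m|\le\varepsilon+o(1)$. Green's formula for $W$ with itself gives conservation of flux:

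$$|b^W|=|a^W|+o(1).\tag{7}$$

Take $b$ with $\Pi b=0$, and let $\psi$ be the state from Lemma 3, with incoming vector $a=S^{-1}b$. By elliptic regularity, its Cauchy data on the mouths are bounded by a power of $\kappa$ times $|b|$. Green's formula for $W$ and $\psi$ in the cavity therefore gives

$$\langle b^W,b\rangle-\langle a^W,a\rangle=O(\kappa^{-\infty})|b|.$$

In other words, $(1-\Pi)(b^W-Sa^W)=O(\kappa^{-\infty})$. With (7) this implies $|\Pi b^W|=|\Pi Sa^W|+o(1)$. Consequently

$$|b^W-Sa^W|\le2|\Pi Sa^W|+o(1)\le2|\Pi Se_m|+2\varepsilon+o(1).$$

Since $|\Pi Se_m|\to0$, the lemma follows. ∎

**Decomposition of a column**

Collect the collimated pencils into groups $\mathcal G$ with the same exit lead and the same function $g$. Put

$$b^{\mathcal G}=\sum_{j\in\mathcal G}b^j,\qquad \tau_{\mathcal G}=\frac12\sum_{j\in\mathcal G}\int\chi_j^2\,d\eta .$$

By (6), $b_n^{\mathcal G}$ decays rapidly away from $n=\kappa g(m/\kappa)$, uniformly in $\kappa$. By (7) applied to the group, $|b^{\mathcal G}|^2\to\tau_{\mathcal G}$.

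The centres of different groups in the same lead move apart, and the spreading entries (5) are $O(\kappa^{-1/2})$. So cross terms between different groups tend to zero in $\ell^1$. The same is true of cross terms between a group and the spreading part.

Split the classical column using the weights $\chi_j^2$. A spreading pencil contributes $\kappa^{-1}(|F_j(n/\kappa)|^2+o(1))$, uniformly in $n$. A group contributes a sequence $P^{\mathcal G}$ of mass $\tau_{\mathcal G}$, supported within $O(1)$ of its centre. The remaining mass is at most $\varepsilon^2$.

Lemma 4 now gives

$$P^{\rm q}_{\cdot,\alpha m}-P^{\rm cl}_{\cdot,\alpha m}=H^0+\sum_{\mathcal G}H^{\mathcal G}+R,\qquad\limsup_\kappa\|R\|_1\le7\varepsilon,\tag{8}$$

where

$$H^0_n=\kappa^{-1}\sum_{j\ne l}F_j\overline{F_l}\,e^{i\pi\kappa(\Phi_j-\Phi_l)},\qquad H_n^{\mathcal G}=|b^{\mathcal G}_n|^2-P_n^{\mathcal G}.$$

The sum in $H^0$ runs over spreading pencils with a common exit lead. Note that $H^0=O(1/\kappa)$ uniformly, while the $H^{\mathcal G}$ are localized at separated centres. For fixed $w$, the $\ell^1$ norms of $\langle H^0\rangle_w$ and the $\langle H^{\mathcal G}\rangle_w$ therefore add, up to $o(1)$.

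We need one estimate for oscillating sequences. Let $c_j$ be integers, and let $T$ be continuous with compact support where the relevant $\Phi_j$ are defined. Put $h_n=\kappa^{-1}T(n/\kappa)e^{i\pi\kappa\sum c_j\Phi_j}$. Replacing $n$ by $n+r$ changes the phase by $-\pi r\sum c_j\eta_j'+o(1)$. For fixed $w$ it follows that

$$\lim_\kappa\|\langle h\rangle_w\|_1=\int|T(v)|\,\Big|K_w\Big(\sum c_j\eta'_j\Big)\Big|\,dv,\qquad K_w(t)=\frac1w\sum_{r=0}^{w-1}e^{-i\pi rt}.\tag{9}$$

Here $|K_w|\le1$, and $K_w(t)\to0$ as $w\to\infty$ unless $t\in2\mathbb Z$.

**Proof of Theorem 1(a).** Two different rays with the same exit lead and the same $v$ have different exit heights. Hence $0<|\eta_j'-\eta_l'|<2$. By (9) and dominated convergence,

$$\lim_{w\to\infty}\limsup_\kappa\|\langle H^0\rangle_w\|_1=0 .$$

Each $H^{\mathcal G}$ has total sum $o(1)$ and a bounded first absolute moment about its centre. Moving a unit mass by $r$ sites changes its $w$-average by at most $2|r|/w$ in $\ell^1$. Therefore

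$$\limsup_\kappa\|\langle H^{\mathcal G}\rangle_w\|_1\le C_\varepsilon/w .$$

Let $d_w$ be the $\ell^1$ norm of the $w$-average of the left side of (8). Since $\varepsilon$ is arbitrary, we have shown that $\lim_w\limsup_\kappa d_w=0$.

Cutting a window of length $w'$ into windows of length $w$ gives $d_{w'}\le d_w+2w/w'$. So $d_{w(\kappa)}\to0$ for every $w(\kappa)\to\infty$. This holds for almost every $u$. Finally,

$$D_w=\frac\kappa{2M}\sum_\alpha\int_0^{M/\kappa}d_w\,du,\qquad 0\le d_w\le2,\tag{10}$$

and dominated convergence completes the proof. ∎

## 7. Purely Quantum Features

Two effects survive at the scale of a single mode. Collimated beams are diffracted into neighbouring modes, as in the semiclassical treatment of direct paths [5]. Spreading rays interfere with one another.

**Proof of Theorem 1(b).** Consider the transmitted group $\mathcal G$ with $g(u)\equiv u$. Its mass satisfies $\tau_{\mathcal G}\ge\tau^*_\alpha-\varepsilon^2$. Classically, all of this mass sits at $n=m$.

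Area preservation gives $|\partial_\eta\eta'|=1$ on this group. So (6) yields

$$|b_m^{\mathcal G}|\le\frac12\sum_{j\in\mathcal G}\int\chi_j\,d\eta\le\tau_\alpha^* .$$

The quantum mass at $n\ne m$ is therefore at least $\tau^*_\alpha(1-\tau^*_\alpha)-\varepsilon^2-o(1)$.

Every $n\neq m$ lies in a window of length $w$ that misses $m$, and on such a window $H^{\mathcal G}\ge0$. Hence $\|\langle H^{\mathcal G}\rangle_w\|_1$ is at least $1/w$ times this off-diagonal mass. Use (8) and the additivity of the norms, and let $\varepsilon\to0$. This gives

$$\liminf_\kappa d_w\ge\tau^*_\alpha(1-\tau^*_\alpha)/w .$$

By (10) and Fatou's lemma,

$$\liminf_\kappa D_w\ge\frac1{2w}\sum_\alpha\int_0^1\tau_\alpha^*(1-\tau_\alpha^*)\,du .$$

The right side is positive by Lemma 1. ∎

**Proof of Theorem 2.** Assume properties (I) and (II) of Lemma 2. Take $u$ as in Section 6 and such that (I) holds for almost every $v$.

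(a) Fix $\beta$, choose $n$ uniformly, and put

$$Y=\sum_jF_j(n/\kappa)\,e^{i\pi\kappa\Phi_j},$$

summed over the spreading pencils that leave through $\beta$. Expand any mixed moment of $n/\kappa$, $Y$ and $\bar Y$. Up to a factor $\kappa/M\to1$, each term is a sum $\sum_nh_n$ of the type in (9).

Suppose the integers $c_j$ of a term are not all zero. We have $|\sum_nh_n|\le\|\langle h\rangle_w\|_1$ for every $w$. By (9) and (I), the term tends to zero. The remaining terms converge to the moments of $(v,Z_\varepsilon)$, where

$$Z_\varepsilon=\sum_{\gamma\in\Gamma}\chi(\eta_\gamma)\sqrt{\rho_\gamma}\,e^{i\vartheta_\gamma}.$$

These variables are bounded for fixed $\varepsilon$. So $(n/\kappa,Y)$ converges in distribution to $(v,Z_\varepsilon)$.

After multiplication by $\sqrt\kappa$, the collimated terms (6) tend to zero for all but $o(\kappa)$ values of $n$. Apart from them, Lemma 4 bounds the root mean square of $\sqrt\kappa\,S_{\beta n,\alpha m}-Y$ by $3\varepsilon+o(1)$. Moreover,

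$$\int\mathbb E|Z-Z_\varepsilon|^2\,dv\le\frac12\int(1-\chi)^2\,d\eta\le\varepsilon^2 .$$

Letting $\varepsilon\to0$ proves the limit law in the column labelled by $u$. Integration over $u$ proves (a).

(b) Put $\rho_\varepsilon=\sum_\gamma\chi(\eta_\gamma)^2\rho_\gamma$. The convergence of $(n/\kappa,Y)$ gives

$$\|H^0\|_1\to\sum_\beta\int\mathbb E\,\big||Z_\varepsilon|^2-\rho_\varepsilon\big|\,dv .$$

As $\varepsilon\to0$, the right side tends to the same expression with $Z$ and $\rho$.

By (II), the only possible group consists of the direct rays. They are pieces of a single plane wave. Hence the phases $\omega_j$ in (6) coincide, and each $B_j$ is a translate of $\chi_j$. Therefore $|b_m^{\mathcal G}|=\tau+O(\varepsilon^2)$.

So, up to $O(\varepsilon^2)+o(1)$, the quantum diagonal entry of this group is $\tau^2$, while the classical one is $\tau$. The missing mass $\tau-\tau^2$ lies at $n\ne m$. This gives

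$$\|H^{\mathcal G}\|_1=2\tau(1-\tau)+O(\varepsilon^2)+o(1).$$

Add the two contributions using (8), let $\varepsilon\to0$, and integrate using (10). ∎

## 8. Concluding Remarks

The resemblance observed in [1,2] is a limit in total variation. It needs only an average over an unboundedly growing number of outgoing modes, and for the rippled cavity it needs no less. Without that average, a generic cavity retains a speckle pattern whose distribution and total size are fixed by classical data.

Resonances do not spoil these limits, because the very large scattering states occupy only $o(M)$ directions in channel space. This is consistent with the island-dominated Husimi distributions of [1]. A single such direction can dominate the interior wave function of many incoming modes while having negligible weight in the SP matrix.

The results have two limitations. We obtain no rate of convergence in $\kappa$. We also do not claim (I) or (II) for the exact cosine profile, whose symmetries may relate different rays. Theorem 1 applies to that profile itself, and Theorem 2 applies to generic walls arbitrarily close to it.

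## References

[1] J. A. Méndez-Bermúdez, G. A. Luna-Acosta, P. Šeba and K. N. Pichugin, *Understanding quantum scattering properties in terms of purely classical dynamics. 2D open chaotic billiards*, arXiv:cond-mat/0203006.

[2] G. A. Luna-Acosta, J. A. Méndez-Bermúdez, P. Šeba and K. N. Pichugin, *Classical versus quantum structure of the scattering probability matrix. Chaotic wave-guides*, arXiv:cond-mat/0107418.

[3] B. Huckestein, R. Ketzmerick and C. H. Lewenkopf, Phys. Rev. Lett. **84**, 5504 (2000).

[4] R. Blümel and U. Smilansky, Phys. Rev. Lett. **64**, 241 (1990).

[5] H. U. Baranger, R. A. Jalabert and A. D. Stone, Chaos **3**, 665 (1993); R. A. Jalabert, *The semiclassical tool in mesoscopic physics*, arXiv:cond-mat/9912038.

[6] S. Kumar et al., *Distribution of scattering matrix elements in quantum chaotic scattering*, arXiv:1304.5284.

[7] T. J. Christiansen and A. Uribe, *The semiclassical structure of the scattering matrix for a manifold with infinite cylindrical end*, arXiv:2112.12007.

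[8] M. Ingremeau, *Equidistribution of phase shifts in trapped scattering*, arXiv:1602.00141.

[9] K. Pearson, Nature **72**, 294 (1905); J. C. Kluyver, Proc. Kon. Akad. Wet. Amsterdam **8**, 341 (1906).

[10] V. M. Petkov and L. N. Stoyanov, *Geometry of Reflecting Rays and Inverse Spectral Problems* (Wiley, 1992).

[11] V. P. Maslov and M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics* (Reidel, 1981).

[12] V. Guillemin and R. Melrose, Adv. Math. **32**, 204 (1979).

[13] H. Hu, L.-H. Huang and W. Zou, *Ivrii's conjecture and the two-term Weyl law in the plane*, arXiv:2612.30032. The authors also report a different proof by Peng and Wu.

[14] A. Hassell and T. Tao, Math. Res. Lett. **9**, 289 (2002).

[15] J. J. Duistermaat and V. W. Guillemin, Invent. Math. **29**, 39 (1975).
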